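\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\xO}{\Omega}
\newcommand{\dino}{\int_0^{\infty}\!\!\int_{\Omega}}
\newcommand{\dinq}{\int_0^{\infty}\!\!\int_0^{\infty}}
\newcommand{\finedim}{{\hfill $\Box$}\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Sharp Bounds for Trace Hardy and Fractional Hardy Constants\\ on Arbitrary Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that on every open set a trace Hardy inequality with a large enough constant implies the classical Hardy inequality, and we find the sharp relation between the two constants. Sobolev remainders are carried along. As a consequence, the analogue of Davies' conjecture holds for the spectral fractional Laplacian of every order $s\in(0,1)$: if the complement of an open set has positive capacity, then its Hardy constant is at most that of the half space. No regularity of the boundary is needed. For $n\ge3$ we also determine the largest Hardy constant among all proper open subsets of $\R^n$ for the spectral, the Dirichlet and the regional fractional Laplacian. In each case it is Herbst's constant.
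\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

Let $\xO\subsetneq\R^n$ be a nonempty open set and $d(x)={\rm dist}(x,\R^n\setminus\xO)$. The Hardy constant $H_1(\xO)$ is the best constant in
\begin{equation}\label{hardy}
\int_\xO|\nabla w|^2dx\ \ge\ H_1(\xO)\int_\xO\frac{w^2}{d^2}\,dx,\qquad w\in C_0^\infty(\xO).
\end{equation}
It equals $\frac14$ for the half space and for convex domains, and it is at least $\frac14$ whenever $-\Delta d\ge0$; see \cite{D1}, \cite{MMP}, \cite{BFT}. On convex domains in dimension $n\ge3$ a critical Sobolev term can be added to the right hand side. This is the Hardy--Sobolev--Maz'ya inequality \cite{M}, \cite{FMaT}, \cite{FL}.

Upper bounds for $H_1(\xO)$ are usually obtained by concentrating test functions at a regular boundary point. Davies \cite{D1} conjectured that $H_1(\xO)\le\frac14$ for every bounded domain, with or without such a point. Yessirkegenov \cite{Y} recently proved this bound whenever the complement has positive capacity, and observed that the bounded case also follows from an estimate in \cite{CGI}. He showed as well that for $n\ge2$ the largest Hardy constant of a domain in $\R^n$ is $\max\{\frac14,\frac{(n-2)^2}4\}$.

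Here we study these questions for fractional Laplacians of order $s\in(0,1)$. On $C_0^\infty(\xO)$ there are three standard quadratic forms, the \emph{spectral}, the \emph{Dirichlet} and the \emph{regional} one:
\[
Q_s[f]=((-\Delta_\xO)^sf,f),\qquad
Q_s^D[f]=\frac{c_{n,s}}2\int_{\R^n}\!\int_{\R^n}\frac{|f(x)-f(\xi)|^2}{|x-\xi|^{n+2s}}\,dx\,d\xi,
\]
\[
Q_s^R[f]=\frac{c_{n,s}}2\int_{\xO}\int_{\xO}\frac{|f(x)-f(\xi)|^2}{|x-\xi|^{n+2s}}\,dx\,d\xi .
\]
The operator $-\Delta_\xO$ is the Dirichlet Laplacian, and $c_{n,s}$ is such that $Q^D_s[f]=((-\Delta)^sf,f)_{\R^n}$. We denote by $H_s(\xO)$, $H_s^D(\xO)$ and $H_s^R(\xO)$ the infima of these forms under the constraint $\int_\xO f^2d^{-2s}dx=1$. The constants in this paper are expressed through
\begin{equation}\label{theta}
\Theta_s(\nu):=2^{2s}\,\frac{\Gamma^2\left(\frac{1+\nu+s}2\right)}{\Gamma^2\left(\frac{1+\nu-s}2\right)},\quad\nu\ge0,
\qquad\qquad
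\kappa_s:=\frac{2^{1-2s}\,\Gamma(1-s)}{\Gamma(s)} .
\end{equation}
Since $\Gamma'/\Gamma$ is strictly increasing we have $\Theta_s'>0$, and $\Theta_s(\nu)\to\infty$ as $\nu\to\infty$.

For the punctured space $\R^n\setminus\{0\}$, $n\ge2$, all three Hardy constants are equal to Herbst's constant $\Theta_s(\frac{n-2}2)$, see \cite{H}. For the half space, Bogdan and Dyda \cite{BD} computed $H_s^R$ and $H_s^D=\Gamma^2(s+\frac12)/\pi$. Convex domains are treated in \cite{LS}, \cite{FMT}, \cite{BBZ}. Filippas, Moschini and Tertikas \cite{FMT} approached the spectral form through the extension problem of \cite{CS}. They proved the trace Hardy inequality
\begin{equation}\label{fmt}
\dino y^{1-2s}|\nabla u|^2dxdy\ \ge\ \kappa_s\,d_s\int_\xO\frac{u^2(x,0)}{d^{2s}}\,dx,\qquad
d_s:=\Theta_s(\tfrac12),
\end{equation}
for $u\in C_0^\infty(\xO\times\R)$, in the half space for all $s$, and under the assumption $-\Delta d\ge0$ for $s\ge\frac12$. Under further hypotheses they added a critical Sobolev term. They also showed that $d_s$ cannot be increased if $\partial\xO$ contains a $C^1$ piece.

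Our first result links trace Hardy inequalities to (\ref{hardy}) with no geometric assumption. The only property of $d$ that it uses is $|\nabla d|\le1$. We call $\rho:\xO\to(0,\infty)$ \emph{admissible} if it is locally Lipschitz and $|\nabla\rho|\le1$ a.e.

\begin{theorem}\label{th1}{\bf (Trace Hardy implies Hardy)}\\
Let $0<s<1$, $n\ge1$, let $\xO\subsetneq\R^n$ be open and let $\rho$ be admissible.\\
{\bf (i)} Let $\nu>0$, $c\ge0$ and $2\le q<\infty$. Suppose that for all $u\in C_0^\infty(\xO\times\R)$
\begin{equation}\label{1.a}
\dino y^{1-2s}|\nabla u|^2dxdy\ \ge\ \kappa_s\Theta_s(\nu)\int_\xO\frac{u^2(x,0)}{\rho^{2s}}\,dx
+c\left(\int_\xO|u(x,0)|^qdx\right)^{\frac2q}.
\end{equation}
Then for all $w\in C_0^\infty(\xO)$
\begin{equation}\label{1.b}
\int_\xO|\nabla w|^2dx\ \ge\ \nu^2\int_\xO\frac{w^2}{\rho^2}\,dx
+\frac{2\nu c}{\kappa_s\Theta_s'(\nu)}\left(\int_\xO|\rho^{s-1}w|^qdx\right)^{\frac2q}.
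\end{equation}
{\bf (ii)} In each of the following cases (\ref{1.a}) holds with $c=0$, and $\nu^2$ is the best constant in (\ref{1.b}):
\begin{itemize}
\item[(a)] $\xO$ is a half space, $\rho=d$ and $\nu=\frac12$;
\item[(b)] $\xO=(\R^k\setminus\{0\})\times\R^{n-k}$ with $2\le k\le n$, $\rho=d$ and $\nu=\frac{k-2}2$;
\item[(c)] $\xO$ is a planar sector of opening $\pi/\nu$ with $\nu\ge\frac12$, and $\rho=|x|$.
\end{itemize}
\end{theorem}

In (b) we allow $k=2$, where $\nu=0$. This case shows that a trace Hardy inequality with constant $\kappa_s\Theta_s(0)$ implies no classical Hardy inequality, while by part (i) any larger constant does.

Returning to the distance function, we can now remove the regularity assumption from the optimality statement of \cite{FMT}. We say that $\R^n\setminus\xO$ has \emph{positive capacity} if $H_0^1(\xO)\ne H^1(\R^n)$, functions being extended by zero. This holds, for instance, for every bounded $\xO$.

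\begin{theorem}\label{th2}{\bf (Trace Hardy \& Trace Hardy--Sobolev--Maz'ya, Arbitrary Open Sets)}\\
Let $0<s<1$ and let $\xO\subsetneq\R^n$ be open.\\
{\bf (i)} Suppose that $\R^n\setminus\xO$ has positive capacity. If $h,\beta\ge0$ are such that for all $u\in C_0^\infty(\xO\times\R)$
\begin{equation}\label{1.c}
\dino y^{1-2s}|\nabla u|^2dxdy+\beta\int_\xO u^2(x,0)\,dx\ \ge\ \kappa_s\,h\int_\xO\frac{u^2(x,0)}{d^{2s}}\,dx,
\end{equation}
then $h\le d_s$.\\
{\bf (ii)} Let $n\ge3$. Suppose that for some $c>0$ and all $u\in C_0^\infty(\xO\times\R)$
\begin{equation}\label{1.d}
\dino y^{1-2s}|\nabla u|^2dxdy\ \ge\ \kappa_sd_s\int_\xO\frac{u^2(x,0)}{d^{2s}}\,dx
+c\left(\int_\xO|u(x,0)|^{\frac{2n}{n-2s}}dx\right)^{\frac{n-2s}n}.
\end{equation}
Then there is $c'>0$, depending only on $n$, $s$ and $c$, such that for all $w\in C_0^\infty(\xO)$
\begin{equation}\label{1.e}
\int_\xO|\nabla w|^2dx\ \ge\ \frac14\int_\xO\frac{w^2}{d^2}\,dx+c'\left(\int_\xO|w|^{\frac{2n}{n-2}}dx\right)^{\frac{n-2}n}.
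\end{equation}
\end{theorem}

We next state the consequences for the spectral fractional Laplacian. We write $H_1(\xO,\rho)$ and $H_s(\xO,\rho)$ for the Hardy constants with $\rho$ in place of $d$.

\begin{theorem}\label{th3}{\bf (Hardy Constant of the Spectral Fractional Laplacian)}\\
Let $0<s<1$ and let $\xO\subsetneq\R^n$ be open.\\
{\bf (i)} For every admissible $\rho$,
\begin{equation}\label{1.f}
H_1(\xO,\rho)^s\ \le\ H_s(\xO,\rho)\ \le\ \Theta_s\Big(\sqrt{H_1(\xO,\rho)}\Big).
\end{equation}
The first inequality is an equality when $\rho$ is constant. The second is an equality in the cases (a)--(c) of Theorem \ref{th1}.\\
{\bf (ii)} If $\R^n\setminus\xO$ has positive capacity, then
\begin{equation}\label{1.g}
H_s(\xO)\ \le\ H_s(\R^n_+)\ =\ d_s\ =\ 2^{2s}\,\frac{\Gamma^2\left(\frac{3+2s}4\right)}{\Gamma^2\left(\frac{3-2s}4\right)} .
\end{equation}
The bound by $d_s$ persists if any multiple of $\int_\xO f^2dx$ is added to $Q_s[f]$.
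\end{theorem}

The first inequality in (\ref{1.f}) is the L\"owner--Heinz inequality and is not new. The second is a sharp converse to it. It shows for example that (\ref{fmt}) fails, for every $s$, on every open set with $H_1(\xO)<\frac14$. Part (ii) is the analogue of Davies' conjecture.

Finally we drop the assumption on the capacity and consider all three operators.

\begin{theorem}\label{th4}{\bf (The Largest Fractional Hardy Constant)}\\
Let $0<s<1$ and let $\xO\subsetneq\R^n$ be open.\\
{\bf (i)} If $n\ge3$, then
\begin{equation}\label{1.h}
H_s^R(\xO)\ \le\ H_s^D(\xO)\ \le\ H_s(\xO)\ \le\ 2^{2s}\,\frac{\Gamma^2\left(\frac{n+2s}4\right)}{\Gamma^2\left(\frac{n-2s}4\right)},
\end{equation}
with equality throughout for $\xO=\R^n\setminus\{0\}$. If $n=1$ or $n=2$, the largest value of $H_s(\xO)$ is $d_s$.\\
{\bf (ii)} If $n\ge4$ and one of the three constants equals the right hand side of (\ref{1.h}), then $\R^n\setminus\xO$ is a single point.\\
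{\bf (iii)} If $\R^n\setminus\xO$ has positive capacity, then in every dimension
\begin{equation}\label{1.i}
H_s^D(\xO)\ \le\ (1+\sin\pi s)\,\frac{\Gamma^2(s+\frac12)}\pi .
\end{equation}
\end{theorem}

Thus Kato's constant $2/\pi$ is the largest Hardy constant of $\sqrt{-\Delta}$ on an open subset of $\R^3$.

The method of \cite{FMT} multiplies by one special function of $d$ and $y$. This produces a term containing $\Delta d$, whose sign has to be assumed. We multiply by all dilates of a function of $d$ and $y$, and average. For one choice of the averaging weight the term that would produce $\Delta d$ vanishes identically. What is left is a problem for the Bessel operator, which can be solved exactly. The device is related to the continuous form of the IMS localization formula, see \cite{SS}. Theorem \ref{th2}(i) then follows from the classical bound of \cite{Y}, a proof of which is included in the Appendix.

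These results do not settle Davies' question for the other two operators in the same way. For the Dirichlet form, (\ref{1.i}) exceeds the half space constant by the factor $1+\sin\pi s$, and we have not been able to remove it. For the regional form the half space is not extremal. Indeed $H^R_{1/2}(\R^2_+)=0$ by \cite{BD}, whereas $H^R_{1/2}$ is positive for the Koch snowflake by \cite{DV}. We also do not determine the best Sobolev constant in (\ref{1.d}). For sharp \emph{lower} bounds on arbitrary open sets, in the $L^p$ setting with $sp>n$, see \cite{CP}.

\section{A Trace Hardy Inequality in the Quarter Plane}\label{sec2}

From now on $a=1-2s$, and test functions are real valued. For $G=G(t,y)\in C_0^\infty((0,\infty)\times\R)$ we set
\[
A[G]=\dinq y^a\,\frac{G^2}{t}\,dtdy,\qquad
B[G]=\dinq y^a\,(G_t^2+G_y^2)\,t\,dtdy,
\]
\[
C[G]=\int_0^\infty G^2(t,0)\,t^{1-2s}dt .
\]
The quantity $B+\nu^2A$ is the extension energy of the Bessel operator
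\[
L_\nu=-\frac{d^2}{dt^2}-\frac1t\frac d{dt}+\frac{\nu^2}{t^2}\qquad\mbox{in }L^2((0,\infty),t\,dt),\qquad\nu\ge0,
\]
defined as the Friedrichs extension from $C_0^\infty(0,\infty)$. We first compute the Hardy constant of $L_\nu^s$. This is the classical Mellin transform calculation, see \cite{H}, \cite{Ya}.

\begin{lemma}\label{lem21}
Let $\nu\ge0$. For all $g\in C_0^\infty(0,\infty)$,
\begin{equation}\label{2.1}
D[g]:=(L_\nu^sg,g)-\Theta_s(\nu)\int_0^\infty g^2\,t^{1-2s}dt\ \ge\ 0 .
\end{equation}
If $\chi\in C_0^\infty(\R)$, $\chi(0)=1$ and $g_\varepsilon(t)=t^{s-1}\chi(\varepsilon\ln t)$, then $D[g_\varepsilon]\to0$ as $\varepsilon\to0^+$. In particular $\Theta_s(\nu)$ is the best constant.
\end{lemma}

\noindent{\em Proof:} The Hankel transform $\tilde g(k)=\int_0^\infty g(t)J_\nu(kt)\,t\,dt$ diagonalizes $L_\nu$, so that
\[
(L_\nu^sg,g)=\int_0^\infty k^{1+2s}\,\tilde g(k)^2\,dk .
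\]
For $0<{\rm Re}\,z<\frac12$ we have the absolutely convergent integral (\cite{AS}, 11.4.16)
\[
m(z):=\int_0^\infty J_\nu(k)\,k^{z-1}dk=2^{z-1}\,\frac{\Gamma\left(\frac{\nu+z}2\right)}{\Gamma\left(\frac{2+\nu-z}2\right)} .
\]
By Fubini's theorem,
\[
\int_0^\infty\tilde g(k)\,k^{z-1}dk=m(z)\int_0^\infty g(t)\,t^{1-z}dt .
\]
The function $\tilde g$ is bounded and rapidly decreasing. Hence both sides are holomorphic for ${\rm Re}\,z>0$, and the identity holds there. We take $z=1+s+i\xi$, write $g(t)=t^{s-1}\varphi(\ln t)$ and let $\hat\varphi(\xi)=\int_\R\varphi(\tau)e^{-i\xi\tau}d\tau$. Plancherel's theorem gives
\[
(L_\nu^sg,g)=\frac1{2\pi}\int_\R M(\xi)|\hat\varphi(\xi)|^2d\xi,\qquad
\int_0^\infty g^2\,t^{1-2s}dt=\frac1{2\pi}\int_\R|\hat\varphi(\xi)|^2d\xi,
\]
where $M(\xi)=|m(1+s+i\xi)|^2$. By the product formula for the Gamma function (\cite{AS}, 6.1.25),
\[
M(\xi)=\Theta_s(\nu)\prod_{j=0}^\infty\frac{1+\xi^2(2j+1+\nu-s)^{-2}}{1+\xi^2(2j+1+\nu+s)^{-2}}\ \ge\ \Theta_s(\nu)=M(0).
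\]
This proves (\ref{2.1}).

The function $M$ is smooth and even, and it is $O(|\xi|^{2s})$ at infinity by Stirling's formula. Thus $M(\xi)-M(0)\le K\xi^2$ for some $K$, and
\[
D[g_\varepsilon]\le K\varepsilon\int_\R\chi'(\tau)^2d\tau\ \to\ 0 .
\]
Since $\int_0^\infty g_\varepsilon^2t^{1-2s}dt=\varepsilon^{-1}\int_\R\chi^2d\tau$, the constant is sharp.
\finedim

\begin{prop}\label{prop22}
Let $\nu\ge0$.\\
{\rm (i)} For all $G\in C_0^\infty((0,\infty)\times\R)$,
\begin{equation}\label{2.2}
B[G]+\nu^2A[G]\ \ge\ \kappa_s\Theta_s(\nu)\,C[G].
\end{equation}
{\rm (ii)} If $\nu>0$, there are $G_j\in C_0^\infty((0,\infty)\times\R)$ with $C[G_j]=1$ such that
\begin{equation}\label{2.3}
A[G_j]\to A_\nu:=\frac{\kappa_s\Theta_s'(\nu)}{2\nu}>0,\qquad B[G_j]\to\kappa_s\Theta_s(\nu)-\nu^2A_\nu .
\end{equation}
\end{prop}

\noindent{\em Proof:} By Lemma \ref{lem21} and Lemma \ref{lemA} of the Appendix, (\ref{2.2}) holds and its constant is sharp. We may therefore choose $G_j$ with $C[G_j]=1$ and
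\[
B[G_j]+\nu^2A[G_j]=\kappa_s\Theta_s(\nu)+o(1).
\]
We subtract this from (\ref{2.2}), written with another parameter $\mu\ge0$, and obtain
\[
(\mu^2-\nu^2)\,A[G_j]\ \ge\ \kappa_s\big(\Theta_s(\mu)-\Theta_s(\nu)\big)-o(1).
\]
Letting $j\to\infty$ and then $\mu\downarrow\nu$ gives $\liminf A[G_j]\ge A_\nu$. Letting $j\to\infty$ and then $\mu\uparrow\nu$ gives $\limsup A[G_j]\le A_\nu$. This proves (\ref{2.3}).
\finedim

\section{From Trace Hardy to Hardy}\label{sec3}

In this section we prove Theorem \ref{th1}. The main step is the following averaging lemma.

\begin{lemma}\label{lem31}
Let $\rho$ be admissible, $w\in C_0^\infty(\xO)$ and $G\in C_0^\infty((0,\infty)\times\R)$. For $\ell>0$ let
\[
u_\ell(x,y)=\ell^{s-1}\,w(x)\,G\Big(\frac{\rho(x)}\ell,\frac y\ell\Big).
\]
Then
\begin{equation}\label{3.1}
\int_0^\infty\left(\dino y^a|\nabla u_\ell|^2dxdy\right)\frac{d\ell}\ell\ \le\
A[G]\int_\xO|\nabla w|^2dx+B[G]\int_\xO\frac{w^2}{\rho^2}\,dx,
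\end{equation}
and for every $x\in\xO$
\begin{equation}\label{3.2}
\int_0^\infty u_\ell^2(x,0)\,\frac{d\ell}\ell=C[G]\,\rho^{2s-2}(x)\,w^2(x).
\end{equation}
\end{lemma}

\noindent{\em Proof:} On the support of $w$ the function $\rho$ lies between two positive constants. Hence $u_\ell$ is Lipschitz with compact support in $\xO\times\R$, and it vanishes for $\ell$ outside a compact subset of $(0,\infty)$. All the integrals below converge absolutely.

We substitute $y=\ell\eta$. The resulting factor $\ell^{a+1}=\ell^{2-2s}$ cancels the square of the factor $\ell^{s-1}$ in $u_\ell$. For a.e.\ $x$ we find
\begin{align*}
\int_0^\infty y^a|\nabla u_\ell|^2dy=\int_0^\infty\eta^a\Big[\,G^2|\nabla w|^2
&+\frac{1}{\ell}\,(G^2)_t\;w\,\nabla w\cdot\nabla\rho\\
&+\frac{w^2}{\ell^2}\big(G_t^2|\nabla\rho|^2+G_y^2\big)\Big]d\eta,
\end{align*}
where $G$ and its derivatives are evaluated at $(\rho(x)/\ell,\eta)$.

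We now keep $x$ fixed, integrate with respect to $d\ell/\ell$ and substitute $t=\rho(x)/\ell$. The first term gives $A[G]\,|\nabla w|^2$. Since $|\nabla\rho|\le1$, the third term gives at most $B[G]\,w^2/\rho^2$. The second term gives
\[
\frac{w\,\nabla w\cdot\nabla\rho}{\rho}\int_0^\infty\eta^a\int_0^\infty(G^2)_t(t,\eta)\,dt\,d\eta=0 .
\]
Integration in $x$ yields (\ref{3.1}). The same substitution shows that
\[
\int_0^\infty u_\ell^2(x,0)\,\frac{d\ell}\ell=w^2\int_0^\infty\Big(\frac\rho t\Big)^{2s-2}G^2(t,0)\,\frac{dt}t,
\]
which is (\ref{3.2}).
\finedim

For later use we allow a lower order term in the next statement.

\begin{prop}\label{prop32}
Let $\rho$ be admissible, $\nu>0$, $\beta,c\ge0$ and $2\le q<\infty$. Suppose that (\ref{1.a}) holds for all $u\in C_0^\infty(\xO\times\R)$ after $\beta\int_\xO u^2(x,0)\,dx$ is added to its left hand side. Then for all $w\in C_0^\infty(\xO)$
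\begin{equation}\label{3.3}
A_\nu\int_\xO\Big(|\nabla w|^2-\nu^2\frac{w^2}{\rho^2}\Big)dx+\beta\int_\xO\rho^{2s-2}w^2dx\ \ge\ c\,\|\rho^{s-1}w\|_{L^q}^2 .
\end{equation}
\end{prop}

\noindent{\em Proof:} Since $y^a$ is integrable near $y=0$, mollification and dominated convergence extend the hypothesis to Lipschitz functions with compact support in $\xO\times\R$. We apply it to the functions $u_\ell$ of Lemma \ref{lem31}, built from $w$ and the function $G_j$ of Proposition \ref{prop22}. We then integrate with respect to $d\ell/\ell$.

As $q\ge2$, Minkowski's inequality and (\ref{3.2}) give
\[
\int_0^\infty\|u_\ell(\cdot,0)\|_{L^q}^2\,\frac{d\ell}\ell
\ \ge\ \Big\|\int_0^\infty u_\ell^2(\cdot,0)\,\frac{d\ell}\ell\Big\|_{L^{q/2}}=\|\rho^{s-1}w\|^2_{L^q}.
\]
Using (\ref{3.1}) and (\ref{3.2}) for the remaining terms, we arrive at
\begin{align*}
A[G_j]\int_\xO|\nabla w|^2dx+\big(B[G_j]-\kappa_s\Theta_s(\nu)\big)\int_\xO\frac{w^2}{\rho^2}\,dx
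&+\beta\int_\xO\rho^{2s-2}w^2dx\\
&\ge\ c\,\|\rho^{s-1}w\|_{L^q}^2 .
\end{align*}
By (\ref{2.3}), this tends to (\ref{3.3}) as $j\to\infty$.
\finedim

\noindent{\em Proof of Theorem \ref{th1}:} Part (i) is Proposition \ref{prop32} with $\beta=0$.

We turn to part (ii). In cases (a) and (b) we use $t=d(x)$ as a coordinate, and we set $k=1$ in case (a). The volume element is $t^{k-1}dt$ times a measure in the remaining space variables. We fix those variables and write $u=t^{1-\frac k2}G$. With $\nu=\frac{|k-2|}2$, an integration by parts gives
\[
\dinq y^a(u_t^2+u_y^2)\,t^{k-1}dtdy=B[G]+\nu^2A[G],\qquad
\int_0^\infty\frac{u^2|_{y=0}}{t^{2s}}\,t^{k-1}dt=C[G].
\]
Thus (\ref{1.a}) with $c=0$ follows from (\ref{2.2}). The constant $\nu^2$ in (\ref{1.b}) is the classical sharp one. This is seen from the test functions $t^{1-\frac k2}\chi(\varepsilon\ln t)$, multiplied by increasingly wide cutoffs in the $\R^{n-k}$ variables.

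In case (c) we use polar coordinates $(t,\theta)$. Since $u$ vanishes on the sides of the sector,
\[
\int_0^{\pi/\nu}u_\theta^2\,d\theta\ \ge\ \nu^2\int_0^{\pi/\nu}u^2\,d\theta .
\]
Inequality (\ref{1.a}) with $c=0$ follows by applying (\ref{2.2}) for each $\theta$. The functions $\chi(\varepsilon\ln t)\sin\nu\theta$, which belong to $H_0^1(\xO)$, show that $\nu^2$ is the best constant in (\ref{1.b}).
\finedim

\section{Arbitrary Open Sets, Trace Hardy \& Trace Hardy--Sobolev--Maz'ya}\label{sec4}

\subsection{The Hardy constant}

{\em Proof of Theorem \ref{th2} part (i):} Suppose that (\ref{1.c}) holds with $h>d_s=\Theta_s(\frac12)$. Then $h=\Theta_s(\nu)$ for some $\nu>\frac12$. Proposition \ref{prop32} with $\rho=d$ and $c=0$ gives
\[
\int_\xO|\nabla w|^2dx+\frac\beta{A_\nu}\int_\xO d^{2s-2}w^2dx\ \ge\ \nu^2\int_\xO\frac{w^2}{d^2}\,dx,\qquad w\in C_0^\infty(\xO).
\]
For every $\varepsilon>0$ we have $d^{2s-2}\le\varepsilon^{2s}d^{-2}+\varepsilon^{2s-2}$. Taking $\varepsilon$ small, we find $\lambda>\frac14$ and $b\ge1$ such that
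\begin{equation}\label{4.1}
\int_\xO|\nabla w|^2dx+b\int_\xO w^2dx\ \ge\ \lambda\int_\xO\frac{w^2}{d^2}\,dx,\qquad w\in C_0^\infty(\xO).
\end{equation}
By Proposition \ref{propB} of the Appendix this forces $H_0^1(\xO)=H^1(\R^n)$, contrary to our assumption.
\finedim

\subsection{The Sobolev term}

{\em Proof of Theorem \ref{th2} part (ii):} Let $q=\frac{2n}{n-2s}$ and $p=\frac{2n}{n-2}$, so that $2<q<p$. Set
\[
I[w]=\int_\xO\Big(|\nabla w|^2-\frac{w^2}{4d^2}\Big)dx .
\]
Theorem \ref{th1} with $\nu=\frac12$ gives
\begin{equation}\label{4.2}
I[w]\ \ge\ \frac{c}{A_{1/2}}\,\|d^{s-1}w\|^2_{L^q},\qquad w\in C_0^\infty(\xO).
\end{equation}
It remains to raise the exponent from $q$ to $p$.

Since $I\ge0$, the Allegretto--Piepenbrink theorem (see \cite{Ag}) provides a positive solution of $-\Delta\phi=\phi/(4d^2)$ on each component of $\xO$. With $v=w/\phi$ we have
\[
I[w]=\int_\xO\phi^2|\nabla v|^2dx .
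\]
We cover $\xO$ by Whitney balls $B_i=B(x_i,r_i)$, $r_i=d(x_i)/4$, whose overlap is bounded in terms of $n$. On $B(x_i,2r_i)$ the potential is at most $(4r_i)^{-2}$. By Harnack's inequality, $\sup_{B_i}\phi\le K\inf_{B_i}\phi$. Here and below $K$ denotes constants that depend only on $n$ and $s$.

As $\frac np-\frac nq=s-1$, the Sobolev--Poincar\'e and H\"older inequalities give
\[
\|v\|_{L^p(B_i)}\le K\big(\|\nabla v\|_{L^2(B_i)}+r_i^{s-1}\|v\|_{L^q(B_i)}\big).
\]
Multiplying by $\phi(x_i)$ we obtain
\[
\|w\|_{L^p(B_i)}\le K\big(\|\phi\nabla v\|_{L^2(B_i)}+\|d^{s-1}w\|_{L^q(B_i)}\big).
\]
We take the $\ell^p$ norm in $i$, which is dominated by both the $\ell^2$ and the $\ell^q$ norm. This gives
\[
\|w\|_{L^p(\xO)}\le K\big(I[w]^{1/2}+\|d^{s-1}w\|_{L^q(\xO)}\big).
\]
Together with (\ref{4.2}) this proves (\ref{1.e}).
\finedim

\section{The Fractional Laplacians}\label{sec5}

{\em Proof of Theorem \ref{th3}:} We abbreviate $H_1=H_1(\xO,\rho)$ and $H_s=H_s(\xO,\rho)$. By Fatou's lemma $-\Delta_\xO\ge H_1\rho^{-2}$ in the sense of forms on $H_0^1(\xO)$. The L\"owner--Heinz inequality then gives $(-\Delta_\xO)^s\ge H_1^s\rho^{-2s}$, which is the first inequality in (\ref{1.f}). If $\rho$ is constant and $\lambda_0$ is the bottom of the spectrum of $-\Delta_\xO$, then $H_1=\lambda_0\rho^2$ and $H_s=\lambda_0^s\rho^{2s}$.

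The second inequality is trivial if $H_s\le\Theta_s(0)$. Otherwise $H_s=\Theta_s(\nu)$ for some $\nu>0$. By Lemma \ref{lemA}(i), inequality (\ref{1.a}) holds with $c=0$. Theorem \ref{th1}(i) gives $H_1\ge\nu^2$, that is, $H_s\le\Theta_s(\sqrt{H_1})$. In the cases (a)--(c), Theorem \ref{th1}(ii) and Lemma \ref{lemA}(ii) give $H_1=\nu^2$ and $H_s\ge\Theta_s(\nu)$, so equality holds. In particular $H_s(\R^n_+)=d_s$.

For part (ii), suppose that
\[
Q_s[f]+\beta\int_\xO f^2dx\ \ge\ h\int_\xO\frac{f^2}{d^{2s}}\,dx,\qquad f\in C_0^\infty(\xO),
\]
where we may assume $\beta\ge0$. By Lemma \ref{lemA}(i), (\ref{1.c}) holds with $\kappa_s\beta$ in place of $\beta$. Theorem \ref{th2}(i) gives $h\le d_s$.
\finedim

\noindent{\em Proof of Theorem \ref{th4}:} We first compare the three constants, in any dimension. Clearly $H_s^R\le H_s^D$. The inequality $H_s^D\le H_s$ is known \cite{MN}, and it also follows from Lemma \ref{lemA}. Indeed, part (i) of that lemma, applied in $\R^n$, gives the trace Hardy inequality with constant $\kappa_sH_s^D(\xO)$ for all $u\in C_0^\infty(\xO\times\R)$. Part (ii), applied in $\xO$, then gives $H_s(\xO)\ge H_s^D(\xO)$.

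Suppose that $\R^n\setminus\xO$ has positive capacity. By Theorem \ref{th3}(ii) all three constants are at most $d_s$. The reflection and duplication formulas give
\[
d_s=(1+\sin\pi s)\,\frac{\Gamma^2(s+\frac12)}\pi,
\]
and part (iii) follows.

Suppose instead that $H_0^1(\xO)=H^1(\R^n)$. Then $n\ge2$, the complement of $\xO$ has measure zero, and $-\Delta_\xO$ is the Laplacian of $\R^n$. The three forms therefore coincide. By density and Fatou's lemma,
\begin{equation}\label{5.1}
((-\Delta)^sf,f)_{\R^n}\ \ge\ H_s(\xO)\int_{\R^n}\frac{f^2}{d^{2s}}\,dx,\qquad f\in C_0^\infty(\R^n).
\end{equation}
We may assume that $0\notin\xO$, so that $d(x)\le|x|$. Let $\nu=\frac{n-2}2$ and $f_\varepsilon(x)=|x|^{-\nu}g_\varepsilon(|x|)$, with $g_\varepsilon$ as in Lemma \ref{lem21}. The substitution $f=|x|^{-\nu}g$ identifies the radial Laplacian with $L_\nu$. Hence (\ref{5.1}) gives
\begin{equation}\label{5.2}
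\int_{\R^n}\left(\frac{H_s(\xO)}{d^{2s}}-\frac{\Theta_s(\nu)}{|x|^{2s}}\right)f_\varepsilon^2\,dx\ \le\ |\mathbb S^{n-1}|\,D[g_\varepsilon]\ \to\ 0 .
\end{equation}
If $H_s(\xO)\ge\Theta_s(\nu)$, the expression in parentheses is nonnegative. Since $f_\varepsilon\to|x|^{s-\frac n2}$ pointwise, Fatou's lemma shows that this expression vanishes a.e. This means that $H_s(\xO)=\Theta_s(\nu)$ and $d(x)=|x|$. Thus, when the complement has zero capacity, $H_s(\xO)\le\Theta_s(\frac{n-2}2)$, and equality is possible only if the complement is a single point. For a single point equality does hold, by Theorem \ref{th3}(i) in case (b) with $k=n$.

Finally, $d_s=\Theta_s(\frac12)$ is larger than $\Theta_s(\frac{n-2}2)$ for $n=2$, equal to it for $n=3$ and smaller for $n\ge4$. Parts (i) and (ii) follow by combining the two cases.
\finedim

\section{Appendix}

\subsection{The energy of the extension}

Let $L$ be either the Dirichlet Laplacian of an open set $X\subseteq\R^n$, with $d\mu=dx$, or the operator $L_\nu$ on $X=(0,\infty)$, with $d\mu=t\,dt$. In both cases $L$ is nonnegative, self-adjoint and injective in $L^2(\mu)$, and $C_0^\infty(X)$ is a form core. We set
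\[
E[u]=\int_0^\infty y^a\Big(\|u_y(\cdot,y)\|^2+\|L^{1/2}u(\cdot,y)\|^2\Big)dy .
\]
The following is the form of the extension principle of \cite{CS}, \cite{ST} that we have used.

\begin{lemma}\label{lemA}
{\rm (i)} If $u\in C_0^\infty(X\times\R)$ and $f=u(\cdot,0)$, then $E[u]\ge\kappa_s(L^sf,f)$.\\
{\rm (ii)} Let $W\ge0$ be measurable. If $E[u]\ge\kappa_s\int_XWu^2(\cdot,0)\,d\mu$ for all $u\in C_0^\infty(X\times\R)$, then $(L^sf,f)\ge\int_XWf^2d\mu$ for all $f\in C_0^\infty(X)$.
\end{lemma}

\noindent{\em Proof:} The minimum of $\int_0^\infty y^a(g'^2+g^2)dy$ under the condition $g(0)=1$ is attained at $g=\frac{2^{1-s}}{\Gamma(s)}y^sK_s(y)$ and equals $\kappa_s$; see the Appendix of \cite{FMT}. By approximation, the infimum over $g\in C_0^\infty(\R)$ is the same. Scaling gives
\[
\int_0^\infty y^a\big(|g'|^2+\lambda|g|^2\big)dy\ \ge\ \kappa_s\lambda^s|g(0)|^2,\qquad\lambda>0 .
\]
Part (i) follows by applying this inequality in a spectral representation of $L$.

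For part (ii) we fix $\theta>1$ and $g\in C_0^\infty(\R)$ with $g(0)=1$ and $\int_0^\infty y^a(g'^2+g^2)dy\le\theta\kappa_s$. Let
\[
f_j={\bf 1}_{[\theta^j,\theta^{j+1})}(L)f,\qquad u_J=\sum_{|j|\le J}g(\theta^{j/2}y)\,f_j .
\]
By orthogonality,
\[
E[u_J]\le\theta^2\kappa_s\sum_j\theta^{js}\|f_j\|^2\le\theta^2\kappa_s(L^sf,f).
\]
We approximate each $f_j$ in the form norm by functions in $C_0^\infty(X)$. By Fatou's lemma the hypothesis extends to $u_J$. Since $L$ is injective, $u_J(\cdot,0)\to f$ in $L^2(\mu)$ as $J\to\infty$. A second application of Fatou's lemma gives $\int_XWf^2d\mu\le\theta^2(L^sf,f)$, and we let $\theta\downarrow1$.
\finedim

\subsection{The classical Hardy constant}

The next result is due to Yessirkegenov \cite[Theorem 1.2]{Y}, who states it for domains in dimension $n\ge2$. The proof below follows his ideas. It combines the boundary decay estimate of Davies \cite{D2} with translations.

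\begin{prop}\label{propB}
Let $\xO\subsetneq\R^n$ be a nonempty open set. If (\ref{4.1}) holds with some $\lambda>\frac14$ and $b\ge1$, then $H_0^1(\xO)=H^1(\R^n)$.
\end{prop}

\noindent{\em Proof:} We write $\|w\|_b^2=\int(|\nabla w|^2+bw^2)dx$. By Fatou's lemma (\ref{4.1}) holds on $H_0^1(\xO)$. For $f\in L^2(\R^n)$ let $v=Rf\in H_0^1(\xO)$ be the weak solution of $-\Delta v+bv=f$ in $\xO$, and let $J(f)=\int fv\,dx$. Then
\begin{equation}\label{6.1}
2\int f\varphi\,dx-\|\varphi\|_b^2=J(f)-\|v-\varphi\|_b^2,\qquad\varphi\in H_0^1(\xO).
\end{equation}
If $\psi$ is bounded and Lipschitz, testing the equation with $\psi^2v$ gives
\begin{equation}\label{6.2}
\|\psi v\|_b^2=\int_\xO v^2|\nabla\psi|^2dx+\int_\xO fv\,\psi^2dx .
\end{equation}

We first take $\psi=(d+\delta)^{-1/2}$, $\delta>0$, for which $|\nabla\psi|^2\le\psi^2/(4d^2)$. From (\ref{4.1}) and (\ref{6.2}),
\[
\Big(\lambda-\frac14\Big)\int_\xO\frac{v^2}{d^2(d+\delta)}\,dx\ \le\ \|f\|_{L^2}\,\|v/d\|_{L^2}<\infty .
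\]
Letting $\delta\to0$ we see that $\int_\xO v^2d^{-3}dx<\infty$.

We next take $\psi_t=\min\{1,(2-d/t)_+\}$. As $t\to0^+$, (\ref{6.2}) gives
\begin{equation}\label{6.3}
\|\psi_tv\|_b^2\ \le\ 8t\int_{\{0<d<2t\}}\frac{v^2}{d^3}\,dx+(2t)^{3/2}\|f\|_{L^2}\|v/d^{3/2}\|_{L^2}=o(t).
\end{equation}

Now let $f\in C_0^\infty(\R^n)$, $z\in\R^n\setminus\{0\}$, $f_z=f(\cdot-z)$ and $t=2|z|$. The function $v_t=(1-\psi_t)v$ vanishes on $\{d\le t\}$. Its translate $v_t(\cdot-z)$ lies in $H^1(\R^n)$ and vanishes on $\{d\le|z|\}$, so it belongs to $H_0^1(\xO)$. We use (\ref{6.1}) first for $f_z$ and then for $f$. With (\ref{6.3}) this gives
\[
J(f_z)\ \ge\ 2\int fv_t\,dx-\|v_t\|_b^2=J(f)-\|\psi_tv\|_b^2=J(f)-o(|z|).
\]
Since $J$ is a bounded quadratic form on $L^2(\R^n)$, the function $z\mapsto J(f_z)$ is smooth. The last inequality shows that its gradient vanishes at $z=0$. The same is true for every translate of $f$, so $J(f_z)$ is independent of $z$.

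By polarization and density, $R$ commutes with translations. Its range is dense in $H_0^1(\xO)$, and therefore $H_0^1(\xO)$ is invariant under translations. This space contains $C_0^\infty(B)$ for some ball $B$. By a partition of unity it contains $C_0^\infty(\R^n)$, and hence it equals $H^1(\R^n)$.
\finedim

\end{document}
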